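\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[thm]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\pr}{Pr}

\newcommand{\s}{\subseteq}
\newcommand{\br}{\blacktriangleright}
\newcommand*\axiomfont[1]{\textsf{\textup{#1}}}
\newcommand\zfc{\axiomfont{ZFC}}
\newcommand\ma{\axiomfont{MA}}
\renewcommand\mid{\mathrel{|}\allowbreak}

\title[A ZFC solution to Blair's problem]{A ZFC solution to Blair's problem\\on perfectly normal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Blair asked whether every perfectly normal space of size below the first measurable cardinal is realcompact.
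Ostaszewski's space is a counterexample under $\diamondsuit$,
and in 2004, Hern\'andez-Hern\'andez and Ishiu showed that a counterexample can coexist with $\ma_{\aleph_1}$.
We construct a counterexample of size $\aleph_2$ in $\zfc$.
The same construction yields a hereditarily collectionwise normal Dowker space of size $\aleph_2$.
If $\mathfrak b=\aleph_1$, then both spaces may be taken to have size $\aleph_1$.
\end{abstract}
\maketitle

\section{Introduction}

A Tychonoff space is \emph{realcompact} iff every ultrafilter of zero-sets that is closed under countable intersections has a nonempty intersection.
A $\mathsf T_1$ space is \emph{perfectly normal} iff it is normal and all of its open sets are $F_\sigma$;
equivalently, iff all of its closed sets are zero-sets.

In \cite{Kat51}, Kat\v{e}tov proved that every paracompact space of size below the first measurable cardinal is realcompact.\footnote{If there are no measurable cardinals, then the restriction on the size is void. It is there because a discrete space of measurable size is not realcompact.}
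An old problem of Blair asks whether the same is true of perfectly normal spaces (see \cite{HI04}).
Assuming $\diamondsuit$, the answer is negative, since Ostaszewski's space \cite{Ost76} is perfectly normal and countably compact, but not compact.
Weiss \cite{Wei78} showed that $\ma_{\aleph_1}$ rules out every countably compact counterexample.
Later, Hern\'andez-Hern\'andez and Ishiu \cite{HI04} proved that $\ma_{\aleph_1}$ is nevertheless consistent with the existence of a counterexample.
To the best of our knowledge, it has remained open whether a positive answer to Blair's problem is consistent.
Our main result shows that it is not.

\begin{mainthm}\label{thma} There is a perfectly normal space of size $\aleph_2$ that is not realcompact.
If $\mathfrak b=\aleph_1$, then there is also such a space of size $\aleph_1$.
\end{mainthm}

In particular, there always is a counterexample of size at most the continuum.
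The space of size $\aleph_2$ is collectionwise normal and zero-dimensional, and all of its smaller subspaces are paracompact.
Like Ostaszewski's space, it has few closed sets: each of them either has size at most $\aleph_1$ or has a complement of size at most $\aleph_1$.

The construction has a parameter, and a second choice of this parameter produces a \emph{Dowker space}, that is, a normal $\mathsf T_1$ space that is not countably paracompact.
After Rudin's example \cite{Rud71}, Dowker spaces were obtained in $\zfc$ by Balogh \cite{Bal96}, whose space is hereditarily normal and of size continuum,
and by Kojman and Shelah \cite{KS98}, whose space has size $\aleph_{\omega+1}$.
The size $\aleph_2$ was reached in the recent preprint \cite{Pre26}, with a $P$-space.
Our example is of a different kind, as its points are $G_\delta$.

\begin{mainthm}\label{thmb} There is a hereditarily collectionwise normal Dowker space of size $\aleph_2$ whose points are $G_\delta$.
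If $\mathfrak b=\aleph_1$, then there is also such a space of size $\aleph_1$, which is in addition locally countable and hereditarily separable.
\end{mainthm}

For comparison, Rinot, Shalev and Todor\v{c}evi\'c \cite{RST24} derived a Dowker space of size $\aleph_1$ from a Luzin set, and also from $\diamondsuit(\mathfrak b)$.
Each of these two hypotheses implies that $\mathfrak b=\aleph_1$.

The proof bears a resemblance to the work of Carvalho and Rinot \cite{CR23}, who eliminated $\diamondsuit$ from an example of Komj\'ath and Weiss.
In their space, each point is approached from below along a ladder, in uncountably many ways.
A tree supplies the clopen sets, and a coloring property of the ladders, available in $\zfc$, supplies the accumulation points for which $\diamondsuit$ was previously needed.
Our construction has a similar division of labor.
The trees that we need for normality make their underlying sets paracompact, so none of them can cover the whole space.
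We therefore put a separate tree on each proper initial segment of $\omega_2$, and require the ladders at a point to respect any finitely many of these trees.
The coloring property is then deduced from a theorem of Shelah \cite{She97}, or, in the case of $\omega_1$, from a theorem of Todor\v{c}evi\'c \cite{Tod89}.

Three ingredients are borrowed.
Topologies in which a node of a tree is approached through its immediate successors go back to Arhangel'ski\u{\i} and Franklin \cite{AF68}.
The use of strong colorings to get right-separated spaces of small hereditary density is classical (see \cite{Tod89}).
The arrangement of a Dowker space in countably many layers, with large sets accumulating to all higher layers, follows de Caux \cite{dC76}.

\subsection{Notation and conventions}
Throughout, $\kappa$ stands for a regular uncountable cardinal.
An ordinal is identified with the set of its predecessors, so that $A\setminus\gamma=\{\beta\in A\mid \beta\ge\gamma\}$ for $A\s\kappa$.
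A subset of $\kappa$ is \emph{bounded} iff it is included in some $\gamma<\kappa$, and \emph{co-bounded} iff its complement is bounded.
The cardinal $\mathfrak b$ is the least size of a subset of ${}^\omega\omega$ with no upper bound in the order of eventual domination.

A family $\langle A_i\mid i\in I\rangle$ of subsets of a space $X$ is \emph{separated} iff $A_i\cap\cl(\bigcup_{j\neq i}A_j)=\emptyset$ for all $i\in I$.
A discrete family of closed subsets of a subspace of $X$ is separated in $X$.
So, to prove that a $\mathsf T_1$ space is hereditarily collectionwise normal,
it suffices to expand every separated family to a family of pairwise disjoint open sets.
For other topological notions, see \cite{Eng89}.

\section{Topological spaces from systems of trees}\label{sec:spaces}

\begin{defn}\label{system} A \emph{tree system} over $\kappa$ is a sequence $\vec T=\langle (p_\gamma,h_\gamma)\mid\gamma<\kappa\rangle$
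of pairs of functions $p_\gamma:\gamma\rightarrow\gamma+1$ and $h_\gamma:\gamma\rightarrow\omega$ such that, for all $\xi<\gamma<\kappa$:
\begin{itemize}
\item $\xi<p_\gamma(\xi)$;
\item if $p_\gamma(\xi)<\gamma$, then $h_\gamma(p_\gamma(\xi))<h_\gamma(\xi)$.
\end{itemize}
\end{defn}

By the second requirement, for every $\xi\le\gamma$, the sequence $\xi,p_\gamma(\xi),p_\gamma(p_\gamma(\xi)),\ldots$ terminates at $\gamma$ after finitely many steps.
We call it the \emph{$\gamma$-path} of $\xi$.
Thus $p_\gamma$ is the parent map of a tree of height at most $\omega$ on the set $\gamma+1$.
Its root is $\gamma$, which will stand in for all the points of $\kappa\setminus\gamma$.

\begin{defn}\label{strong} Let $\vec T$ be a tree system over $\kappa$. For $\beta<\kappa$, $a\in[\kappa]^{<\omega}$ and $n<\omega$, define the \emph{ladder}
$$L_\beta(a,n):=\{\xi<\beta\mid \forall\gamma\in a\setminus(\xi+1)\,[p_\gamma(\xi)=\min\{\beta,\gamma\}\ \&\ h_\gamma(\xi)\ge n]\}.$$
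We say that $\vec T$ is \emph{strong} iff for every unbounded $A\s\kappa$, for co-boundedly many $\beta<\kappa$,
the set $A$ meets $L_\beta(a,n)$ for all $a\in[\kappa]^{<\omega}$ and $n<\omega$.
\end{defn}

Strong tree systems will be constructed in Section~\ref{sec:colorings}. In this section, we turn them into spaces.

\begin{thm}\label{spacefromsystem} Suppose that:
\begin{itemize}
\item $\vec T=\langle (p_\gamma,h_\gamma)\mid\gamma<\kappa\rangle$ is a strong tree system over $\kappa$;
\item $\ell:\kappa\rightarrow\omega$ is any function;
\item $F_m:=\{\beta<\kappa\mid \ell(\beta)\ge m\}$ for every $m\le\omega$, so that $F_0=\kappa$ and $F_\omega=\emptyset$.
\end{itemize}

Then there is a $\mathsf T_1$ topology $\tau$ on $\kappa$ for which $X:=(\kappa,\tau)$ satisfies the following:
\begin{enumerate}
\item Every $\gamma<\kappa$ is open, and is the union of countably many closed discrete subsets of $X$;
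\item Every $F_m$ is closed, and for every closed set $H$, there are $m\le\omega$ and $\gamma<\kappa$ such that $H\setminus\gamma=F_m\setminus\gamma$;
\item For any two disjoint closed sets, some clopen set includes one and misses the other;
\item $X$ is hereditarily collectionwise normal;
\item Every subspace of $X$ has a dense subset of size less than $\kappa$.
\end{enumerate}
\end{thm}
\begin{proof} For every $\beta<\kappa$, let $\mathcal N_\beta:=\{N_\beta(a,n)\mid a\in[\kappa]^{<\omega},\ n<\omega\}$, where
$$N_\beta(a,n):=\{\xi\in L_\beta(a,n)\mid \ell(\xi)\le\ell(\beta)\}.$$
Since $N_\beta(a\cup a',\max\{n,n'\})\s N_\beta(a,n)\cap N_\beta(a',n')$, the following is a topology:
$$\tau:=\{U\s\kappa\mid \forall\beta\in U\,\exists N\in\mathcal N_\beta\,(N\s U)\}.$$
So, a set $H$ is closed iff for every $\beta\notin H$, some element of $\mathcal N_\beta$ is disjoint from $H$.\footnote{An element $N$ of $\mathcal N_\beta$ may be empty, and $N\cup\{\beta\}$ need not be a neighborhood of $\beta$.}
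As we are free to add any ordinal $\gamma$ to the finite set $a$, we get the following.
\begin{itemize}
\item[$(\star)$] If $H$ is closed, $\beta\in\kappa\setminus H$ and $\gamma<\kappa$, then there is $N\in\mathcal N_\beta$ disjoint from $H$
such that $p_\gamma(\xi)=\min\{\beta,\gamma\}$ for all $\xi\in N\cap\gamma$.
\end{itemize}

\begin{claim} $X$ is $\mathsf T_1$, and Clause~(1) holds.
\end{claim}
\begin{proof} Let $\gamma<\kappa$. For every $\beta$, the elements of $\mathcal N_\beta$ are subsets of $\beta$, so $\gamma$ is open.
For $n<\omega$, put $D_n:=\{\xi<\gamma\mid h_\gamma(\xi)=n\}$.
For every $\beta<\kappa$, the set $N_\beta(\{\gamma\},n+1)$ is disjoint from $D_n$.
Hence all subsets of $D_n$ are closed, that is, $D_n$ is closed and discrete.
Finally, $\gamma=\bigcup_{n<\omega}D_n$. In particular, $\{\xi\}$ is closed for every $\xi<\gamma$.
\end{proof}

\begin{claim} Clause~(2) holds.
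\end{claim}
\begin{proof} If $\beta\notin F_m$, then all elements of $\mathcal N_\beta$ are disjoint from $F_m$. So $F_m$ is closed.

Let $H$ be a closed set. If $H$ is bounded, then we may take $m:=\omega$.
Otherwise, as $\kappa$ is regular and uncountable, there is a least $m<\omega$ for which $A:=\{\xi\in H\mid\ell(\xi)=m\}$ is unbounded.
By the minimality of $m$, and since $\vec T$ is strong, there is $\gamma<\kappa$ such that:
\begin{itemize}
\item $H\setminus\gamma\s F_m$;
\item $A$ meets $L_\beta(a,n)$ for all $\beta\in\kappa\setminus\gamma$, $a\in[\kappa]^{<\omega}$ and $n<\omega$.
\end{itemize}
Let $\beta\in F_m\setminus\gamma$. As $\ell(\beta)\ge m$, we have $A\cap L_\beta(a,n)\s N_\beta(a,n)$ for all $a$ and $n$.
Thus $H$ meets every element of $\mathcal N_\beta$, and hence $\beta\in H$.
This shows that $H\setminus\gamma=F_m\setminus\gamma$.
\end{proof}

\begin{claim}\label{onelarge} If $\langle A_i\mid i\in I\rangle$ is a separated family with $I\neq\emptyset$,
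then there is $i^*\in I$ such that $\bigcup_{i\neq i^*}A_i$ is bounded.
\end{claim}
\begin{proof} Given $J\s I$, consider $A:=\bigcup_{i\in J}A_i$ and $B:=\bigcup_{i\in I\setminus J}A_i$.
Each of these two sets is disjoint from the closure of the other.
By Clause~(2), there are $m,n\le\omega$ and $\gamma<\kappa$ such that $\cl(A)\setminus\gamma=F_m\setminus\gamma$ and $\cl(B)\setminus\gamma=F_n\setminus\gamma$.
If $m\le n$, then $B\setminus\gamma\s\cl(A)$, so that $B\s\gamma$. Likewise, if $n\le m$, then $A\s\gamma$.
Thus, for every $J\s I$, one of the two unions is bounded.

$\br$ If some $A_{i^*}$ is unbounded, then apply this to $J:=\{i^*\}$.

$\br$ Suppose that every $A_i$ is bounded. The $A_i$'s are pairwise disjoint, so if $\kappa$ many of them were nonempty,
then we could choose $J$ for which both unions have size $\kappa$.
Therefore, fewer than $\kappa$ of them are nonempty. By the regularity of $\kappa$, their union is bounded, and any $i^*$ will do.
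\end{proof}

Next, we use the trees to expand bounded sets.

\begin{claim}\label{hull} Let $E$ be a closed set and $\gamma<\kappa$.
There is a map $Y\mapsto\widehat Y$ from $\mathcal P(E\cap\gamma)$ to $\mathcal P(\gamma)$ that preserves arbitrary unions and disjointness,
such that, for all $Y\s E\cap\gamma$:
\begin{itemize}
\item[(a)] $\widehat Y\cap E=Y$;
\item[(b)] if $Y$ is relatively open in $E$, then $\widehat Y$ is open;
\item[(c)] $\widehat Y\cup\cl(Y)$ is closed.
\end{itemize}
\end{claim}
\begin{proof} For $\xi\le\gamma$, let $r(\xi)$ be the first point on the $\gamma$-path of $\xi$ that belongs to $E\cup\{\gamma\}$.
So $r(\xi)=\xi$ if $\xi\in E\cup\{\gamma\}$, and $r(\xi)=r(p_\gamma(\xi))$ otherwise. Put
$$\widehat Y:=\{\xi<\gamma\mid r(\xi)\in Y\}.$$
This map preserves unions and disjointness, and it satisfies (a).

(b) Suppose that $E\setminus Y$ is closed, and let $\beta\in\widehat Y$. By (a), $\beta\notin E\setminus Y$.
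Let $N\in\mathcal N_\beta$ be given by $(\star)$ for the closed set $E\setminus Y$ and the ordinal $\gamma$.
Let $\xi\in N$. As $\xi<\beta<\gamma$, we have $p_\gamma(\xi)=\beta$.
If $\xi\in E$, then $\xi\in Y\s\widehat Y$. If $\xi\notin E$, then $r(\xi)=r(\beta)\in Y$.
So $N\s\widehat Y$.

(c) Let $\beta\notin\widehat Y\cup\cl(Y)$, and let $N\in\mathcal N_\beta$ be given by $(\star)$ for the closed set $\cl(Y)$ and the ordinal $\gamma$.
It remains to check that $N$ misses $\widehat Y$. Suppose that $\xi\in N\cap\widehat Y$.
Then $\xi<\gamma$ and $\xi\notin Y$, so, by (a), $\xi\notin E$. Consequently,
$$r(\min\{\beta,\gamma\})=r(p_\gamma(\xi))=r(\xi)\in Y.$$
As $r(\gamma)=\gamma\notin Y$, it follows that $\beta<\gamma$ and $r(\beta)\in Y$. This contradicts $\beta\notin\widehat Y$.
\end{proof}

\begin{claim} Clauses (3) and (4) hold.
\end{claim}
\begin{proof} Let $H$ and $K$ be disjoint closed sets. By Claim~\ref{onelarge}, we may assume that $H\s\gamma$ for some $\gamma<\kappa$.
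Apply Claim~\ref{hull} to $E:=H\cup K$ and $\gamma$.
As $H$ is closed, and is relatively open in $E$, the set $\widehat H$ is clopen, and $\widehat H\cap E=H$. This proves Clause~(3).

For Clause~(4), let $\langle A_i\mid i\in I\rangle$ be a separated family with $I\neq\emptyset$.
By Claim~\ref{onelarge}, fix $i^*\in I$ and $\gamma<\kappa$ such that $A_i\s\gamma$ for all $i\neq i^*$.
Apply Claim~\ref{hull} to $E:=\cl(\bigcup_{i\in I}A_i)$ and $\gamma$. For $i\neq i^*$, put
$$Y_i:=(E\cap\gamma)\setminus\cl\Bigl(\bigcup\nolimits_{j\in I\setminus\{i\}}A_j\Bigr).$$
Then $Y_i$ is relatively open in $E$, and $A_i\s Y_i\s\cl(A_i)$.
Since $Y_i$ misses $\cl(A_j)$ for $j\neq i$, the $Y_i$'s are pairwise disjoint.
Hence the sets $U_i:=\widehat{Y_i}$, for $i\neq i^*$, are open and pairwise disjoint, and $A_i\s U_i$.

Let $Y:=\bigcup_{i\neq i^*}Y_i$, so that $\widehat Y=\bigcup_{i\neq i^*}U_i$.
By (c), the set $U_{i^*}:=\kappa\setminus(\widehat Y\cup\cl(Y))$ is open, and it is disjoint from all the other $U_i$'s.
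As $\cl(Y)\s\cl(\bigcup_{i\neq i^*}A_i)$, the set $A_{i^*}$ misses $\cl(Y)$.
As $A_{i^*}\s E$ and $\widehat Y\cap E=Y$, it misses $\widehat Y$, too.
So $A_{i^*}\s U_{i^*}$.
\end{proof}

We are left with Clause~(5). Let $Z\s\kappa$, and let $D$ be the set of isolated points of the subspace $Z$.
Since all initial segments of $\kappa$ are open, the least element of any nonempty relatively open subset of $Z$ belongs to $D$.
So $D$ is dense in $Z$.
The singletons of $D$ form a separated family, and hence, by Claim~\ref{onelarge}, $D$ is bounded.
\end{proof}

We now make two choices of the function $\ell$.

\begin{cor}\label{blair} If there is a strong tree system over $\kappa$,
then there is a perfectly normal, collectionwise normal, zero-dimensional space $X$ on $\kappa$ such that:
\begin{itemize}
\item every closed subset of $X$ is either bounded or co-bounded;
\item every subspace of $X$ of size less than $\kappa$ is paracompact;
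\item no subspace of $X$ of size $\kappa$ is realcompact.
\end{itemize}
\end{cor}
\begin{proof} Let $X$ be given by Theorem~\ref{spacefromsystem} for the constant function $\ell$ with value $0$.
By Clauses (3) and (4), $X$ is zero-dimensional and hereditarily collectionwise normal.
Each $F_m$ is either $\kappa$ or empty, so, by Clause~(2), every closed set is bounded or co-bounded.

Let $U$ be an open set, and pick $\gamma<\kappa$ such that $U\setminus\gamma$ is either empty or equal to $\kappa\setminus\gamma$.
By Clause~(1), $U\setminus\gamma$ is closed and $U\cap\gamma$ is $F_\sigma$. So $U$ is $F_\sigma$.
Thus $X$ and all of its subspaces are perfectly normal.

Suppose that $Z\s\kappa$ is bounded. By Clause~(1), $Z$ is a countable union of closed discrete sets.
Given an open cover of $Z$, collectionwise normality lets us expand the points of each of these sets to a discrete family of open subsets of $Z$ that refines the cover.
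So every open cover of the regular space $Z$ has a $\sigma$-discrete open refinement, and hence $Z$ is paracompact \cite[\S5.1]{Eng89}.

Finally, suppose that $Z\s\kappa$ is unbounded. The zero-sets of $Z$ are exactly its relatively closed sets. Consider
$$\mathcal U:=\{H\s Z\mid H\text{ is closed in }Z\text{, and }Z\setminus H\text{ is bounded}\}.$$
This is a proper filter of zero-sets, and it is closed under countable intersections, as $\kappa$ is regular and uncountable.
It contains $Z\setminus\gamma$ for every $\gamma<\kappa$, so $\bigcap\mathcal U=\emptyset$.
A zero-set of $Z$ that is not in $\mathcal U$ is bounded, and is thus disjoint from an element of $\mathcal U$.
Therefore, $\mathcal U$ is an ultrafilter of zero-sets, and $Z$ is not realcompact.
\end{proof}

\begin{cor}\label{dowker} If there is a strong tree system over $\kappa$,
then there is a hereditarily collectionwise normal Dowker space of size $\kappa$
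in which every point is $G_\delta$ and has a neighborhood of size less than $\kappa$,
and every subspace has density less than $\kappa$.
\end{cor}
\begin{proof} Let $X$ be given by Theorem~\ref{spacefromsystem} for a function $\ell:\kappa\rightarrow\omega$ that attains each value unboundedly often.
By Clause~(1), for every $\beta<\kappa$, the set $\beta+1$ is open and the set $\beta$ is $F_\sigma$, so $\{\beta\}$ is $G_\delta$.
In view of Clauses (4) and (5), it remains to show that $X$ is not countably paracompact.

In a countably paracompact space, every decreasing $\omega$-sequence of closed sets with an empty intersection
can be expanded to a sequence of open sets with an empty intersection \cite[\S5.2]{Eng89}.
We show that this fails for $\langle F_m\mid m<\omega\rangle$.
For each $m<\omega$, let $U_m\supseteq F_m$ be open.
By Clause~(2), the closed set $\kappa\setminus U_m$ agrees with some $F_n$ on a final segment of $\kappa$.
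If $n$ were finite, then $F_n\cap F_m$ would be unbounded, and $\kappa\setminus U_m$ would meet $F_m$.
So $n=\omega$, meaning that $U_m$ is co-bounded.
It follows that $\bigcap_{m<\omega}U_m$ is co-bounded, and in particular nonempty.
\end{proof}

\section{Strong tree systems from strong colorings}\label{sec:colorings}

The following coloring principle is due to Shelah.

\begin{defn} For a cardinal $\theta$, $\pr_1(\kappa,\kappa,\theta,\omega)$ asserts that there is a coloring $c:[\kappa]^2\rightarrow\theta$ with the following property.
For every positive integer $k$, every family $\mathcal B\s[\kappa]^k$ of $\kappa$ many pairwise disjoint sets, and every $i<\theta$,
there are $b',b\in\mathcal B$ with $\max(b')<\min(b)$ such that $c(\xi,\gamma)=i$ for all $\xi\in b'$ and $\gamma\in b$.
\end{defn}

By identifying colors, one may always decrease $\theta$. We shall need two instances of the principle.

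\begin{fact}[Shelah, \cite{She97}]\label{shelah} $\pr_1(\aleph_2,\aleph_2,\aleph_2,\omega)$ holds.
\end{fact}

\begin{fact}[Todor\v{c}evi\'c, {\cite[\S1]{Tod89}}]\label{todorcevic} If $\mathfrak b=\aleph_1$, then $\pr_1(\aleph_1,\aleph_1,\aleph_0,\omega)$ holds.
\end{fact}

Membership in a ladder requires different values in different trees, whereas $\pr_1$ provides a single color.
To bridge the gap, we let each color code a function.
This is the device by which Shelah passes from $\pr_1$ to the stronger principle $\pr_0$ in \cite[Chapter~III, \S4]{She94}.

\begin{thm}\label{systemfromcoloring} Suppose that $\lambda$ is an infinite cardinal, and that $\pr_1(\lambda^+,\lambda^+,\lambda,\omega)$ holds.
Then there is a strong tree system over $\lambda^+$.
\end{thm}
\begin{proof} Write $\kappa:=\lambda^+$, and let $c:[\kappa]^2\rightarrow\lambda$ witness the hypothesis.
By the Hewitt--Marczewski--Pondiczery theorem \cite[Theorem~2.3.15]{Eng89},
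a product of at most $2^\lambda$ many spaces of density at most $\lambda$ has density at most $\lambda$.
So we may fix a dense subset $\{g_i\mid i<\lambda\}$ of the product of discrete spaces
$$\prod_{\gamma<\kappa}((\gamma+1)\times\omega).$$
That is, every assignment of values to finitely many coordinates is extended by some $g_i$.

For all $\xi<\gamma<\kappa$, define $q_\gamma(\xi)\le\gamma$ and $h_\gamma(\xi)<\omega$ via
$$(q_\gamma(\xi),h_\gamma(\xi)):=g_{c(\xi,\gamma)}(\gamma),$$
and then let
$$p_\gamma(\xi):=\begin{cases}q_\gamma(\xi),&\text{if }\xi<q_\gamma(\xi)<\gamma\text{ and }h_\gamma(q_\gamma(\xi))<h_\gamma(\xi);\\
\gamma,&\text{otherwise}.\end{cases}$$
Both requirements of Definition~\ref{system} are met, so $\vec T:=\langle(p_\gamma,h_\gamma)\mid\gamma<\kappa\rangle$ is a tree system.

\begin{claim} $\vec T$ is strong.
\end{claim}
\begin{proof} Suppose not. Then there are unbounded sets $A,B\s\kappa$ and, for each $\beta\in B$,
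a finite $a_\beta\s\kappa$ and an $n_\beta<\omega$ such that
$$A\cap L_\beta(a_\beta,n_\beta)=\emptyset.$$
Put $\xi_\beta:=\min(A\setminus\beta)$. Enlarging $a_\beta$ or $n_\beta$ only shrinks the ladder,
so by enlarging first $a_\beta$ and then $n_\beta$, we may assume that:
\begin{itemize}
\item $\beta$ and $\xi_\beta$ belong to $a_\beta$;
\item $n_\beta>h_\gamma(\beta)$ for every $\gamma\in a_\beta$ above $\beta$.
\end{itemize}
For each $\beta\in B$, pick $i_\beta<\lambda$ such that
$$g_{i_\beta}(\gamma)=(\min\{\beta,\gamma\},n_\beta)\text{ for all }\gamma\in a_\beta.$$

Recall that $\kappa$ is regular and bigger than $\lambda$.
By the pigeonhole principle and the $\Delta$-system lemma, we may shrink $B$, keeping it unbounded,
so that $i_\beta$ has a constant value $i$, and $\langle a_\beta\mid\beta\in B\rangle$ is a $\Delta$-system of sets of equal size, with root $a$.
Write $b_\beta:=a_\beta\setminus a$, and fix $\epsilon<\kappa$ with $a\s\epsilon$.
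The $b_\beta$'s are pairwise disjoint, so after discarding fewer than $\kappa$ many elements of $B$,
we have that $\beta\ge\epsilon$ and $b_\beta\cap\epsilon=\emptyset$ for all $\beta\in B$.
In particular, $\beta$ and $\xi_\beta$ belong to $b_\beta$.

By the choice of $c$, there are $\alpha,\beta\in B$ with $\max(b_\alpha)<\min(b_\beta)$ such that $c$ has the constant value $i$ on $b_\alpha\times b_\beta$.
Let $\xi:=\xi_\alpha$. Then $\xi\in A\cap b_\alpha$ and $\epsilon\le\xi<\min(b_\beta)\le\beta$, so that $a_\beta\setminus(\xi+1)=b_\beta$.
For every $\gamma\in b_\beta$, we have $c(\xi,\gamma)=i=i_\beta$, and hence
$$q_\gamma(\xi)=\min\{\beta,\gamma\}\quad\text{and}\quad h_\gamma(\xi)=n_\beta.$$

$\br$ If $\gamma\le\beta$, then $q_\gamma(\xi)=\gamma$, so $p_\gamma(\xi)=\gamma$.

$\br$ If $\gamma>\beta$, then $q_\gamma(\xi)=\beta$, where $\xi<\beta<\gamma$ and $h_\gamma(\beta)<n_\beta=h_\gamma(\xi)$. So $p_\gamma(\xi)=\beta$.

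In either case, $p_\gamma(\xi)=\min\{\beta,\gamma\}$. Thus $\xi\in A\cap L_\beta(a_\beta,n_\beta)$, contrary to the choice of $a_\beta$ and $n_\beta$.
\end{proof}
The theorem follows.
\end{proof}

Taking $\lambda=\aleph_1$ with Fact~\ref{shelah}, and $\lambda=\aleph_0$ with Fact~\ref{todorcevic}, gives the systems we need.

\begin{cor}\label{exist} There is a strong tree system over $\omega_2$. If $\mathfrak b=\aleph_1$, then there is also one over $\omega_1$.\qed
\end{cor}

Theorems \ref{thma} and \ref{thmb} now follow by feeding these systems into Corollaries \ref{blair} and \ref{dowker}:

\begin{cor} Suppose that $\kappa=\aleph_2$, or that $\kappa=\aleph_1=\mathfrak b$. Then there are:
\begin{itemize}
\item a perfectly normal space of size $\kappa$ that is not realcompact;
\item a hereditarily collectionwise normal Dowker space of size $\kappa$ whose points are $G_\delta$.
\end{itemize}
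In the case $\kappa=\aleph_1$, both spaces are locally countable and hereditarily separable.\qed
\end{cor}

We do not know whether $\zfc$ alone yields a perfectly normal space of size $\aleph_1$ that is not realcompact.

\end{document}
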